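# Saturation and long-lived recurrence of Faraday patterns in bichromatically driven ring condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the nonlinear stage of the parametric instability of a ring condensate whose interaction strength is weakly modulated at two frequencies. The results are proved for the full Gross–Pitaevskii equation, with no mode truncation, and hold for times longer than any fixed inverse power of the driving amplitude. They cover tongues of every order and all algebraic frequency ratios, provided the dimensionless kinetic coefficient avoids a countable set. Just outside a tongue the uniform state is nonlinearly stable. Inside it the pattern is a train of pulses, whose shape, height and spacing we obtain in closed form, and noise in the sidebands is not amplified. The proof rests on an arithmetic property of the Bogoliubov spectrum that removes all small divisors. We also show that the five-mode model gives the exact leading-order pulses, and we compute the error of the three-mode model.

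## I. Introduction

Periodic forcing of a uniform medium can break its translational symmetry, as in Faraday's experiments on vibrated liquids [1]. In Bose–Einstein condensates such patterns were predicted under a modulated scattering length [2] and observed under a modulated trap [3]. Two-frequency modulation of the interactions has also been realized [4].

Floquet theory explains the onset of these patterns, but their later evolution is less well understood. Persistent revivals in one dimension were already seen in the simulations of Ref. [2]. Formal multiple-scale expansions give amplitude equations for the primary tongue [2,5]. Three-mode truncations describe recurrences in modulated optical fibers [6] and in ring condensates [7].

The work closest to ours is that of Manna, Mistakidis, Kevrekidis and Mishra [8], who computed the tongues of a bichromatically driven ring. They found numerically that a five-mode model follows the Gross–Pitaevskii equation (GPE), whereas three modes fail at low wavenumber. A recent sequel [9] reports secondary sideband instabilities of the pattern, which persist without damping, and models them with nine modes. These studies give no bound on the modes that are discarded.

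On the mathematical side, plane waves of the undriven equation are known to be stable for long times in high Sobolev norms [10]. Normal forms in the energy space were developed for autonomous equations in Refs. [11,12], where the accumulation of high frequencies near a lattice is also exploited. Resonant normal forms have been used to construct solutions that exchange energy among a few modes [13]. These results do not cover the present problem, in which the energy is not conserved and the background is linearly unstable.

Here we prove that the weakly driven GPE saturates and recurs, and we give the height and period of the recurrences. The key step is a normal form, valid to any order in the energy space, that conserves the kinetic energy of all nonresonant modes.

Section II introduces the model and Sec. III describes the tongues. Section IV states the main theorem, which is proved in Sec. V. Section VI computes the nonlinear coefficient and assesses the few-mode models. We conclude in Sec. VII. Appendix A derives the tongue widths.

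## II. Mean-field model and driving protocol

### A. Gross–Pitaevskii equation

With $\Psi=\sqrt{2\pi}\,\psi$, the model of Ref. [8] is

$$i\partial_t\Psi=-\lambda\,\partial_\theta^2\Psi+g(t)|\Psi|^2\Psi,\qquad \langle|\Psi|^2\rangle=1, \tag{1}$$

where $\langle\cdot\rangle$ is the average over the ring. The interaction is $g=1+\alpha f(t)$, with

$$f(t)=\cos\chi\cos\omega_Dt+\sin\chi\cos m\omega_Dt=\tfrac12\sum_\ell f_\ell\, e^{i\ell\omega_Dt}. \tag{2}$$

Thus $f_{\pm1}=\cos\chi$, $f_{\pm m}=\sin\chi$, and all other $f_\ell$ vanish.

We allow $m>1$ to be any real algebraic number. This includes the integers of Ref. [8], rational ratios, and quasiperiodic drives such as $m=\sqrt2$. For $\ell\in\mathbb Z+m\mathbb Z$, let $p(\ell)$ be the least number of steps $\pm1,\pm m$ that add up to $\ell$.

We assume that $\lambda>0$ is transcendental. This excludes only countably many values, and it holds for the value $\lambda=2\pi/2000$ used in Ref. [8].

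### B. Bogoliubov variables

Following Ref. [10], we eliminate the zero mode by writing

$$\Psi=e^{i\varphi(t)}\big(\sqrt{1-\mathcal N}+\eta\big),\qquad \eta=u+iv=\sum_{j\ne0}\eta_je^{ij\theta},\qquad \mathcal N=\langle|\eta|^2\rangle .$$

Equation (1) becomes $i\dot\eta_j=\partial H/\partial\bar\eta_j$, where $H=\sum_j\lambda j^2|\eta_j|^2+g(t)U$. Here $U=\frac12\langle(|\Psi|^2-1)^2\rangle$, that is,

$$U=2(1-\mathcal N)\langle u^2\rangle+2\sqrt{1-\mathcal N}\,\langle u|\eta|^2\rangle+\tfrac12\big(\langle|\eta|^4\rangle-\mathcal N^2\big). \tag{3}$$

We write $U_d$ for the Taylor term of degree $d$. Set

$$E_j=\lambda j^2,\qquad \Lambda_j=\sqrt{E_j(E_j+2)},\qquad S_j=E_j/\Lambda_j .$$

The canonical transformation

$$\eta_j=\frac{\sqrt{S_j}}2(a_j+\bar a_{-j})+\frac1{2\sqrt{S_j}}(a_j-\bar a_{-j}) \tag{4}$$

gives

$$H=\sum_j\Lambda_j|a_j|^2+(U-U_2)+\alpha f(t)\,U. \tag{5}$$

We use the energy norm $\|\eta\|^2=\sum_jj^2|\eta_j|^2$. It is equivalent to $\|a\|^2$, because $S_1\le S_j<1$. Equation (1) is locally well posed in the energy space, so the bounds below also ensure existence on the stated time intervals.

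## III. Resonance tongues

Fix a wavenumber $k\ge1$ and a positive $n\in\mathbb Z+m\mathbb Z$. We abbreviate $E=E_k$, $\Lambda=\Lambda_k$, $S=S_k$ and $p=p(n)$. We work near the tip of the $n$th tongue:

$$\Omega=n\omega_D/2,\qquad \Delta=\Lambda-\Omega=O(\alpha).$$

On linearizing, the $k$th Fourier coefficient of $u$ obeys the generalized Mathieu equation of Ref. [8],

$$\ddot u_k+[\Lambda^2+2\alpha Ef(t)]\,u_k=0. \tag{6}$$

The linear part of the transformation constructed in Sec. V reduces this equation, up to an arbitrarily high power of $\alpha$, to

$$i\dot z_\pm=\delta z_\pm+\gamma\bar z_\mp, \tag{7}$$

where $z_\pm\simeq e^{i\Omega t}a_{\pm k}$. The real constants $\delta$ and $\gamma$ are the detuning from the center of the tongue and its half-width. The tongue is the region $|\delta|<|\gamma|$, and the growth rate there is

$$\sigma=\sqrt{\gamma^2-\delta^2}.$$

Appendix A shows that $\delta=\Delta+O(\alpha^2)$ and

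$$\gamma=\frac{S\alpha^p}{2}\Big[\frac{-n^2}{4(E+2)}\Big]^{p-1}\sum_{\text{paths}}\frac{\prod_{i=1}^{p}f_{\ell_i-\ell_{i-1}}}{\prod_{i=1}^{p-1}\ell_i(n-\ell_i)}+O(\alpha^{p+1}). \tag{8}$$

The sum runs over all shortest paths $0=\ell_0,\ell_1,\dots,\ell_p=n$. Expansions of this kind are classical for Hill's equation [14]. For the tongues $n=m$ simulated in Ref. [8], it gives $\gamma=\frac12\alpha S\sin\chi+O(\alpha^2)$.

## IV. Nonlinear pattern dynamics

### A. Main result

We measure the pattern by the quasiparticle population

$$J(t)=\tfrac12\big(|a_k|^2+|a_{-k}|^2\big).$$

Its saturation is governed by the coefficient

$$\kappa=\frac{3(E+1)}{E+2}. \tag{9}$$

Fix any cutoff $M_0\ge k$. We describe the initial perturbation $\eta(0)$ by three norms:

- $\epsilon$ is the norm of the seed, the part with $|j|=k$;
- $\zeta$ is the norm of the noise, the part with $|j|\neq k$;
- $\zeta_>$ is the norm of the part with $|j|>M_0$.

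The sideband part $\eta^{\rm sb}$ consists of the modes $j\notin k\mathbb Z$. We also define, at $t=0$,

$$h=2\delta J+2\gamma\,\mathrm{Re}(a_ka_{-k}),\qquad L_0=\tfrac12\big(|a_k|^2-|a_{-k}|^2\big),\qquad h_*=\sqrt{h^2+4\sigma^2L_0^2}.$$

Below, $\lambda,m,n,k,M_0$, an integer $N\geq1$ and a number $c\in(0,1)$ are fixed. The symbols $O$ and $o$ refer to $\alpha\to0$. The parameters $\omega_D$ and $\chi$ and the initial data may depend on $\alpha$. Constants $C$ do not depend on $\alpha$ or $t$.

**Theorem.** *Let $\Delta=O(\alpha)$ and $\epsilon^2+\zeta=O(\alpha)$. For small $\alpha$, the following statements hold uniformly in $0\le t\le\alpha^{-N}$.*

*(i) No heating and no sideband growth. We have $\|\eta(t)\|=O(\sqrt\alpha)$ and*

$$\|\eta^{\rm sb}(t)\|\le C\big(\|\eta^{\rm sb}(0)\|+\zeta_>\big)+\alpha^N. \tag{10}$$

*(ii) Stability outside the tongue. If $|\delta|\ge(1+c)|\gamma|$, $|\delta|\ge\alpha^N$ and $\epsilon^2+\zeta=o(|\delta|)$, then*

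$$\|\eta(t)\|\le C\big(\|\eta(0)\|+\zeta_>|\delta|^{-1/2}\big)+\alpha^N. \tag{11}$$

*(iii) Saturation inside the tongue. If $|\delta|\le(1-c)|\gamma|$, $|\gamma|\ge\alpha^N$ and $\epsilon^2+\zeta=o(|\gamma|)$, then*

$$J(t)\le J_{\max}+o(|\gamma|),\qquad J_{\max}=\frac{2(|\gamma|+\delta)}{\kappa}. \tag{12}$$

*(iv) Recurrence. In case (iii), assume also that $\epsilon\ge\alpha^N$, $\zeta=O(\epsilon)$, $\zeta_>^2=o(|\gamma|\epsilon^2)$ and $|h|\ge c|\gamma|\epsilon^2$. Then there are times $t_1<t_2<\cdots$ such that*

$$J(t)=\frac{2\sigma^2}{\kappa\,\big[\,|\gamma|\cosh 2\sigma(t-t_i)-\delta\,\big]}+o(|\gamma|), \tag{13}$$

*where $t_i$ is the time closest to $t$. They satisfy $2\sigma t_1=\ln(|\gamma|/\epsilon^2)+O(1)$ and, uniformly in $i$,*

$$\sigma\,(t_{i+1}-t_i)=\ln\frac{16\sigma^4}{\kappa\gamma^2h_*}+O(\zeta^2/\epsilon^2)+o(1). \tag{14}$$

No symmetry of the initial data is assumed. The condition on $h$ keeps the seed off the separatrix. The condition on $\zeta_>$ is automatic for band-limited noise.

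### B. Consequences

During a pulse the populations of $\pm k$ agree to leading order (Sec. V C). Equation (4) then gives a standing density wave,

$$|\Psi|^2=1+4\sqrt{SJ}\,\cos(k\theta+\theta_0)\cos(\Omega t-\phi)+o(|\gamma|^{1/2}),$$

with time-dependent phases $\theta_0$ and $\phi$. The momentum population $\rho_k=|\eta_k|^2$ oscillates rapidly between $SJ$ and $J/S$. This accounts for the two time scales reported in Ref. [8].

The seed $\Psi\propto1+\epsilon_0\cos k\theta$ used there has $\zeta=L_0=0$ and $h\simeq(\gamma+\delta)\epsilon_0^2/2S$. It therefore satisfies the conditions on $h$ and on the noise. At the center of the tongue $n=m$, for fixed $\sin\chi>0$, the peak population and the recurrence period are

$$\rho_k^{\max}\simeq\frac{\lambda k^2+2}{3(\lambda k^2+1)}\,\alpha\sin\chi,\qquad T\simeq\frac{2}{\alpha S\sin\chi}\ln\frac{16\,\alpha S^2\sin\chi}{\kappa\,\epsilon_0^2}. \tag{15}$$

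A larger mixing angle thus gives stronger and more frequent revivals, as observed in Ref. [8]. By Eq. (12), the pulses grow taller toward the low-frequency edge of the tongue, although the growth rate is largest at its center.

Part (i) also applies to weak stripes with rapidly decaying harmonics, since $M_0$ is arbitrary. On a fixed ring, sideband growth of the kind reported in Ref. [9] is therefore absent on all polynomial time scales once the drive is weak enough. The required smallness depends on the ring, so this does not conflict with those simulations.

Some condition on $\lambda$ is necessary. For $\lambda=14/17$ one has $\Lambda_3=2\Lambda_2$. A $1{:}2$ drive with $\omega_D=2\Lambda_2$ then makes both $k=2$ and its sideband $j=3$ linearly unstable at first order in $\alpha$.

The condition is nevertheless robust. For fixed $N$, the proof is uniform in a neighborhood of each transcendental value. It thus covers an open set of $\lambda$ with countable complement.

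## V. Reduction to the resonant modes

### A. A gap in the frequency combinations

Put $R=60N$ and $M=RM_0$. In the interaction picture $a_j=e^{-i\Lambda_jt}b_j$, the first term of Eq. (5) disappears. The Taylor series of the remaining Hamiltonian $W(t,b)$ consists of monomials

$$\alpha^\nu e^{-iDt}\,b_{j_1}^{s_1}\cdots b_{j_d}^{s_d},\qquad D=\sum_is_i\Lambda_{j_i}-\ell\omega_D. \tag{16}$$

Here $s_i=\pm1$, $b^{+}=b$ and $b^{-}=\bar b$. Every monomial satisfies

$$d\ge2,\qquad \sum_is_ij_i=0,\qquad p(\ell)\le\nu. \tag{17}$$

Its *order* is $\nu+d-2\ge1$. We call it *resonant* if all of the following hold:

$$\sum_{|j_i|=k}s_i=\frac{2\ell}n,\qquad \sum_{|j_i|=j}s_i=0\quad(j\le M,\ j\ne k),\qquad \sum_{|j_i|>M}s_i=\sum_{|j_i|>M}s_ij_i^2=0. \tag{18}$$

**Lemma 1.** *If $\lambda$ is transcendental, then $1,\lambda,\Lambda_1,\Lambda_2,\dots$ are linearly independent over the algebraic numbers.*

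*Proof.* Suppose that a finite sum $A+B\lambda+\sum_jC_j\Lambda_j$ with algebraic coefficients vanishes. Take the product of the functions

$$A+Bx+\sum_j\pm\, C_j\,j\sqrt{x(j^2x+2)}$$

over all choices of signs. This product is a polynomial in $x$ with algebraic coefficients. It vanishes at $\lambda$, so it vanishes identically. By analyticity, one factor vanishes for all $x>0$.

Continuing that factor around the branch point $x=-2/j^2$ reverses the sign of the $j$th root only. Hence every $C_j=0$, and then $A=B=0$. ∎

**Lemma 2.** *Let $\lambda_0>0$ be transcendental. There is $c_0>0$ such that, if $|\lambda-\lambda_0|\le c_0$ and $|\Delta|\le c_0$, every nonresonant monomial of order at most $R$ has $|D|\ge c_0$.*

*Proof.* Otherwise there is a sequence of parameters and nonresonant monomials with $\lambda\to\lambda_0$, $\Delta\to0$ and $D\to0$. Only finitely many values of $d$, $\ell$ and the signs occur. We pass to a subsequence on which these are constant and each $|j_i|$ is either constant or tends to infinity.

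Let $q_j$ be the sum of the signs of the constant indices with $|j_i|=j$. Let $P=\sum s_ij_i^2$ and $Q=\sum s_i$, both summed over the divergent indices. Since $\Lambda_j=\lambda j^2+1+O(j^{-2})$,

$$D=\sum_jq_j\Lambda_j-\frac{2\ell}{n}\Lambda_k+\lambda P+Q+o(1).$$

The integer $P$ is therefore bounded, and we may take it to be constant. In the limit we obtain a linear relation at $\lambda_0$ with algebraic coefficients.

Lemma 1 gives $q_k=2\ell/n$, $q_j=0$ for $j\ne k$, and $P=Q=0$. Once the divergent indices exceed $M$, these equalities imply Eq. (18). This contradicts nonresonance. ∎

The bound does not deteriorate with the wavenumbers. This is what lets us work in the energy space.

### B. Normal form

**Proposition.** *There is a canonical change of variables $b\mapsto y$ near the origin, analytic and bi-Lipschitz uniformly in $t$, with*

$$\|b-y\|\le C(\alpha+\|y\|)\|y\|.$$

*It commutes with rotations and reflections of the ring. The variables*

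$$z_\pm=e^{-i\Delta t}y_{\pm k},\qquad w_j=e^{-i(\Lambda_j-\lambda j^2)t}y_j\quad(|j|\ne k)$$

*obey Hamilton's equations for*

$$K=\Delta\big(|z_+|^2+|z_-|^2\big)+\sum_{|j|\ne k}(\Lambda_j-\lambda j^2)|w_j|^2+Z(z,w), \tag{19}$$

*up to a vector field of norm at most $C(\alpha+\|y\|)^{R+1}\|y\|$. Here $Z$ is a time-independent, reflection-symmetric polynomial. Its coefficients are real and bounded, and all its monomials are resonant.*

*Proof.* Consider polynomials made of the monomials (16)–(17) with uniformly bounded coefficients. They have two properties.

First, the Hamiltonian vector field $\mathcal X_F=-i\,\partial F/\partial\bar b$ of such a polynomial of degree $d$ is dominated by a $(d-1)$-fold convolution of $|b_j|+|b_{-j}|$. The energy space is a convolution algebra, so $\|\mathcal X_F\|\le C\alpha^\nu\|b\|^{d-1}$.

Second, the class is closed under Poisson brackets, and orders add. The coefficients stay bounded because momentum conservation fixes the contracted index.

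By Eqs. (3) and (4), the Taylor terms of $W$ lie in this class. The part of $W$ of order above $R$ obeys the stated remainder bound.

Suppose that all terms of order below $r\le R$ are resonant. Divide each nonresonant monomial of order $r$ by $-iD$, and call the sum $G$. By Lemma 2, $G$ lies in the class, and $\partial_tG$ is the nonresonant part of order $r$.

Let $\Phi^s$ be the flow of $\mathcal X_G$ at frozen $t$. The substitution $b=\Phi^1(y)$ replaces $W$ by

$$W\circ\Phi^1-\int_0^1(\partial_tG)\circ\Phi^s\,ds. \tag{20}$$

Expand the polynomial terms by Taylor's formula in $s$. Orders below $r$ are unchanged, and the nonresonant terms of order $r$ cancel. The new terms are brackets of higher order. Terms of order above $R$ obey the remainder bound, because $\mathcal X_{F\circ\Phi}=(d\Phi)^{-1}\mathcal X_F\circ\Phi$.

We repeat this for $r=1,\dots,R$. Each step respects the symmetries of the ring. The coefficients stay real, since those of $G$ are imaginary and each bracket carries a factor $i$.

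Finally, Eq. (18) shows that a resonant monomial has

$$D=\Delta\sum_{|j_i|=k}s_i+\sum_{|j_i|\ne k}s_i(\Lambda_{j_i}-\lambda j_i^2).$$

Passing to $(z,w)$ therefore removes its time dependence and adds the quadratic terms of Eq. (19). These are bounded, since $0<\Lambda_j-\lambda j^2<1$. ∎

Define

$$I=\tfrac12(|z_+|^2+|z_-|^2),\qquad L=\tfrac12(|z_+|^2-|z_-|^2),\qquad \Pi=z_+z_-,$$

so that $|\Pi|^2=I^2-L^2$. By Eq. (18), $K$ is even in $w$. By momentum conservation, $K_0(z)=K(z,0)$ is a polynomial in $I,L,\Pi,\bar\Pi$. Its terms with $\nu=0$ have $\ell=0$, so they depend only on $I$ and $L^2$. Hence

$$K_0=2\delta I+2\gamma\,\mathrm{Re}\,\Pi-\kappa I^2-\kappa'L^2+O(\alpha I^2+I^3). \tag{21}$$

This defines $\delta$ and $\gamma$, both of which are $O(\alpha)$. Section VI shows that $\kappa$ has the positive value (9). The constant $\kappa'$ will not matter.

### C. Conservation laws and saturation

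By Eqs. (17) and (18), the flow of $K$ conserves $K$ and each of

$$|w_j|^2+|w_{-j}|^2\quad(j\le M,\ j\neq k),\qquad \sum_{|j|>M}j^2|w_j|^2,\qquad 2kL+\sum_jj|w_j|^2. \tag{22}$$

We work on the longer interval $t\le\alpha^{-3N}$, for as long as $\|y\|\le\alpha^{1/4}$. The remainder changes these quantities by $O(\alpha^{R/4-3N})=O(\alpha^{12N})$. Errors of this size are absorbed by the error terms in the theorem, and we omit them.

Put $\mu=\epsilon^2+\zeta$. Because the map $\eta(0)\mapsto y(0)$ commutes with rotations, it has three properties.

- Its linear part does not mix different $|j|$. Hence $\|w(0)\|\le C\mu$.
- It preserves $2\pi/k$-periodicity. Hence $\|y^{\rm sb}\|$ and $\|\eta^{\rm sb}\|$ are comparable, and the same is true at later times.
- Its Taylor term of degree $d$ maps the modes $|j|\le M_0$ into $|j|\le dM_0$. Hence the part of $w(0)$ above $M$ has norm $O(\zeta_>+\alpha^{R/2})$.

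The conservation laws (22) now give Eq. (10), together with

$$\|w(t)\|\le C\mu,\qquad L(t)=L(0)+O(\mu^2). \tag{23}$$

**Proof of (i).** Since $K-K_0=O(\|w\|^2)$,

$$K_0(z(t))=K_0(z(0))+O(\mu^2). \tag{24}$$

The right side is $O(\alpha^2)$, and $L=O(\alpha)$. Equation (21) gives $I^2\le C(\alpha I+\alpha^2)$, so $I=O(\alpha)$. Thus $\|y\|=O(\sqrt\alpha)$, and the bound $\alpha^{1/4}$ is never reached. All the estimates above therefore hold on the whole interval. ∎

**Proof of (iii).** Now the right side of Eq. (24) is $o(\gamma^2)$, and $L=o(|\gamma|)$. Using $|\Pi|\le I$ in Eq. (21), we get

$$(\kappa-o(1))I^2\le2(|\gamma|+\delta)I+o(\gamma^2).$$

Hence $I\le J_{\max}+o(|\gamma|)$. The Proposition gives $J=I+o(|\gamma|)$. ∎

The other two parts need a sharper energy balance. We have

$$K(z,w)=K_0(z)+K(0,w)+O(|z|\,\|w\|^2),\qquad K(0,w)=\sum_j\beta_j|w_j|^2+O(\|w\|^4),$$

with bounded coefficients $\beta_j=\beta_{-j}$. By Eq. (22), the part of the sum with $|j|\le M$ is conserved, and the rest stays $O(\zeta_>^2)$. Therefore

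$$K_0(z(t))=K_0(z(0))+O\big(\mu^2|z(t)|+\mu^2|z(0)|+\mu^4+\zeta_>^2\big). \tag{25}$$

**Proof of (ii).** The quadratic part of $K_0$ has modulus at least $2c|\delta|I/(1+c)$. Also $|z(0)|\le C\|\eta(0)\|$ and $\mu^2\le|\delta|\,\|\eta(0)\|$. Equation (25) and Young's inequality give

$$I\le C\big(\|\eta(0)\|^2+\zeta_>^2/|\delta|+I^2/|\delta|\big).$$

The first two terms on the right are $o(|\delta|)$, and so is $I(0)$. By continuity, $I$ remains $o(|\delta|)$, and the last term can be absorbed. Together with Eq. (23), this proves Eq. (11). ∎

### D. Recurrence

We prove (iv) by matching linear and nonlinear stages. The same strategy gives the recurrence time of the undriven focusing equation [15]. Here the conservation laws prevent errors from accumulating between cycles.

The hypotheses give $\mu^2=o(|\gamma|\epsilon)$, $z_\pm(0)=a_{\pm k}(0)+o(\epsilon)$ and $L=O(\epsilon^2)$. The coupling to $w$ contributes $O(\mu^2)$ to $\dot z_\pm$. Equations (21) and (25) therefore give, at all times considered,

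$$\dot I=-2\gamma\,\mathrm{Im}\,\Pi+O(\alpha I^2+\mu^2\sqrt I), \tag{26}$$

$$2\delta I+2\gamma\,\mathrm{Re}\,\Pi-\kappa I^2=h+o(|\gamma|\epsilon^2)+O(\alpha I^2+\mu^2\sqrt I). \tag{27}$$

Fix a large constant $B$, and divide the motion into three regions.

*Intermediate region, $B\epsilon^2\le I\le|\gamma|/B$.* Eliminating $\Pi$ by means of $|\Pi|^2=I^2-L^2$ gives

$$|\dot I|=2\sigma I\,[1+O(\varrho)],\qquad \varrho=\frac I{|\gamma|}+\frac{\epsilon^2}I+\frac{\mu^2}{|\gamma|\sqrt I}.$$

In this region both $\varrho$ and $\int\varrho\,dI/I$ are at most $2/B+o(1)$. So $\dot I$ does not vanish, and $I$ crosses the region monotonically. The crossing time satisfies

$$2\sigma T_{\rm mid}=\ln\frac{|\gamma|}{B^2\epsilon^2}+O(1/B)+o(1). \tag{28}$$

*Outer region, $I\ge|\gamma|/B$.* Rescale $z$ by $|\gamma|^{1/2}$ and time by $1/|\gamma|$. The equation for $z$ then differs by $o(1)$ from the flow of the first four terms of Eq. (21). At entry, the rescaled energy and the rescaled $L$ are $o(1)$.

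By continuous dependence on bounded time intervals, the solution follows an orbit with zero energy and $L=0$. On that orbit

$$\dot I^2=I^2\big[4\gamma^2-(\kappa I-2\delta)^2\big].$$

In terms of $1/I$, this equation integrates to the pulse in Eq. (13). The orbit leaves the region transversally, after a time given by

$$\sigma T_{\rm out}=\ln\frac{4\sigma^2B}{\kappa\gamma^2}+O(1/B)+o(1). \tag{29}$$

*Inner region, $I\le B\epsilon^2$.* Rescale $z$ by $\epsilon$ and time by $1/|\gamma|$. The equation then differs by $o(1)$ from the linear system (7). For that system, with energy $h$ and imbalance $L$,

$$\dot I^2=4\gamma^2(I^2-L^2)-(h-2\delta I)^2,$$

and so, for some $t'$,

$$I=\frac{|\gamma|\sqrt{h^2+4\sigma^2L^2}\,\cosh2\sigma(t-t')-\delta h}{2\sigma^2}.$$

At every entry, the quadratic energy is $h+o(|\gamma|\epsilon^2)$ by Eq. (27). Also $L=L_0+O(\zeta^2)+o(\epsilon^2)$ by Eq. (23). Since $|h|\ge c|\gamma|\epsilon^2$, the solution leaves transversally after a bounded rescaled time:

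$$\sigma T_{\rm in}=\ln\frac{4\sigma^2B\epsilon^2}{|\gamma|h_*}+O(1/B)+O(\zeta^2/\epsilon^2)+o(1). \tag{30}$$

The solution starts in the inner region, and for the same reason it leaves within a time $O(1/\sigma)$. It then cycles through the three regions. Let $t_i$ be a time at which $I$ is largest during the $i$th outer passage. Equations (28) and (29) give the estimate for $t_1$.

A full cycle takes the time $T_{\rm in}+2T_{\rm mid}+T_{\rm out}$, in which $B$ cancels from the logarithms. All errors are uniform in $i$, because Eqs. (23), (26) and (27) hold on the whole interval. Between outer passages, both $I$ and the pulse in Eq. (13) are $O(|\gamma|/B)$.

Letting first $\alpha\to0$ and then $B\to\infty$ proves Eqs. (13) and (14). A cycle lasts $o(\alpha^{-3N})$, so our interval contains every pulse needed for $t\le\alpha^{-N}$. ∎

## VI. Three- and five-mode approximations

It remains to compute $\kappa$, for which we may set $\alpha=0$. All cubic terms are then nonresonant. By Eq. (20), the quartic normal form is the resonant part of

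$$U_4+\tfrac12\,dU_3\cdot\mathcal X_G,\qquad \partial_tG=U_3 .$$

At $w=0$, taking the resonant part means averaging over time. The field $\mathcal X_G$ is then the forced linear response of the modes $\pm2k$.

Write

$$u=X_1\cos k\theta+X_2\cos2k\theta,\qquad v=Y_1\cos k\theta+Y_2\cos2k\theta.$$

For $a_k=a_{-k}=\sqrt I\,e^{-i\Lambda t}$, Eq. (4) gives $X_1=2\sqrt{SI}\cos\Lambda t$ and $Y_1=-2\sqrt{I/S}\sin\Lambda t$.

**Direct term.** From Eq. (3),

$$U_4=-\tfrac12X_1^2(X_1^2+Y_1^2)+\tfrac1{16}(X_1^2+Y_1^2)^2 .$$

The averages of $X_1^4$, $X_1^2Y_1^2$ and $Y_1^4$ are $6S^2I^2$, $2I^2$ and $6I^2/S^2$. With $S^2=E/(E+2)$, the average of $U_4$ is $-\kappa_3I^2$, where

$$\kappa_3=\frac{21S^2}8+\frac34-\frac3{8S^2}=\frac{3(2E^2-1)}{2E(E+2)}. \tag{31}$$

**Second harmonic.** The part of $U_3$ that is linear in $(X_2,Y_2)$ is

$$\tfrac12X_2(3X_1^2+Y_1^2)+Y_2X_1Y_1=X_2(F_0+F_1\cos2\Lambda t)+Y_2F_2\sin2\Lambda t,$$

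with $F_0=(4E+2)I/\Lambda$, $F_1=(2E-2)I/\Lambda$ and $F_2=-2I$. The response solves

$$\dot X_2=4EY_2+F_2\sin2\Lambda t,\qquad \dot Y_2=-(4E+2)X_2-F_0-F_1\cos2\Lambda t.$$

Put $X_2=x_0+x_1\cos2\Lambda t$ and $Y_2=x_2\sin2\Lambda t$. Then $x_0=-F_0/(4E+2)$ and

$$\begin{pmatrix}4E+2&2\Lambda\\2\Lambda&4E\end{pmatrix}\begin{pmatrix}x_1\\x_2\end{pmatrix}=-\begin{pmatrix}F_1\\F_2\end{pmatrix}.$$

The determinant is $12E^2$. The contribution to the normal form is

$$\begin{aligned}\frac{x_0F_0}2+\frac{x_1F_1+x_2F_2}4&=-\frac{F_0^2}{2(4E+2)}-\frac{4EF_1^2-4\Lambda F_1F_2+(4E+2)F_2^2}{48E^2}\\&=-\frac{(2E+1)I^2}{E(E+2)}-\frac{(2E+1)I^2}{2E(E+2)}.\end{aligned}$$

Adding the direct term gives

$$\kappa=\kappa_3+\frac{3(2E+1)}{2E(E+2)}=\frac{3(E+1)}{E+2}. \tag{32}$$

This establishes Eq. (9) and completes the proof of the theorem.

As a check, the formal Landau coefficient of Ref. [2] equals $(5E+3)/(E+2)=\kappa+2S^2$ in our variables. The damping used there fixes the chemical potential instead of the atom number. This lowers the mean density by $2SI$, and hence the mode frequency by $2S^2I$, which accounts for the difference.

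**Corollary.** *The theorem holds for the five-mode truncation $\{0,\pm k,\pm2k\}$, with the same $\delta$, $\gamma$ and $\kappa$ as for the GPE. If $E>1/\sqrt2$, it holds for the three-mode truncation $\{0,\pm k\}$ with $\kappa_3$ in place of $\kappa$. The latter model overestimates the peak population by the factor*

$$\frac\kappa{\kappa_3}=\frac{2E(E+1)}{2E^2-1}. \tag{33}$$

*Proof.* Section V applies unchanged when the indices are restricted. The constants $\delta$ and $\gamma$ involve only the linearized equations for $\pm k$. The computation of $\kappa$ involves only $\pm k$ and $\pm2k$, and removing $\pm2k$ leaves Eq. (31). ∎

For $\lambda=2\pi/2000$, the factor (33) is about $1.14$ at $k=50$ and $2.63$ at $k=20$. This explains why Ref. [8] found a slight overestimate in the first case and a large discrepancy in the second. The factor does not depend on $\chi$ or $m$, and it does not tend to one as $\alpha\to0$. The need for five modes is thus set by the wavenumber, and it is present under monochromatic driving too.

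## VII. Conclusions and future perspectives

We have shown that a weakly driven ring condensate responds to a parametric resonance with a train of explicit pulses. The other modes do not heat on any polynomial time scale. The drive enters the pulse law only through the linear quantities $\delta$ and $\gamma$, and the nonlinearity only through $\kappa$. The five-mode model reproduces this law at leading order, while the three-mode model does not.

The results are asymptotic. Lemma 2 uses compactness and gives no numerical threshold for $\alpha$, so we do not claim that a particular value such as $\alpha=0.09$ is covered. An explicit threshold, including its dependence on the ring size, would connect this regime to the secondary instabilities of Ref. [9]. Other open questions are the behavior at infinite times, the simultaneous resonance of two wavenumbers, and the two-dimensional case, where the energy space is no longer an algebra.

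## Appendix A: Floquet analysis

Quadratic terms of the normal form arise only from brackets of quadratic terms. The linear part of the transformation therefore conjugates the linearized GPE for $\pm k$ to Eq. (7), up to $O(\alpha^{R+1})$.

For rational $m$ the drive has a period $T_0$. The trace of the monodromy matrix of Eq. (6) is then $\pm2\cosh(\sigma T_0)+O(\alpha^{R+1})$. This identifies $|\delta|<|\gamma|$ with the Floquet tongue, up to that accuracy.

Since $f$ has zero mean, $\delta=\Delta+O(\alpha^2)$. The monomial $z_+z_-$ is resonant only for $\ell=n$, so Eq. (17) gives $\gamma=O(\alpha^p)$.

To order $\alpha^R$, the transformation has the form

$$u_k=\sum_\ell e^{i(\ell\omega_D-\Omega)t}\big(A_\ell z_++\bar A_{n-\ell}\bar z_-\big),$$

where $A_\ell=O(\alpha^{p(\ell)})$ and $A_0=\sqrt S/2+O(\alpha)$. The relation between the two coefficients follows from $u_{-k}=\bar u_k$ and reflection symmetry. Insert this in Eq. (6) and use Eq. (7). The coefficient of $z_+$ gives

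$$\big[\Lambda^2+\gamma^2-(\ell\omega_D-\Omega-\delta)^2\big]A_\ell+\alpha E\sum_{\ell'}f_{\ell-\ell'}A_{\ell'}=2(\ell\omega_D-\Omega)\,\gamma\,\bar A_{n-\ell}. \tag{A1}$$

The bracket equals $\ell(n-\ell)\omega_D^2+O(\alpha)$. For $0<p(\ell)<p$ the right side is of higher order, so

$$A_\ell=-\frac{\alpha E}{\ell(n-\ell)\omega_D^2}\sum_{p(\ell')=p(\ell)-1}f_{\ell-\ell'}A_{\ell'}+O(\alpha^{p(\ell)+1}). \tag{A2}$$

For $\ell=n$ the first term of Eq. (A1) is $O(\alpha^{p+1})$, so

$$2\Lambda\gamma\bar A_0=\alpha E\sum_{p(\ell')=p-1}f_{n-\ell'}A_{\ell'}+O(\alpha^{p+1}). \tag{A3}$$

Iterating Eq. (A2) in Eq. (A3), and using $E/\omega_D^2=n^2/[4(E+2)]+O(\alpha)$, gives Eq. (8).
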